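\documentclass[12pt]{article}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[a4paper,margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\newtheorem{corollary}[theorem]{Corollary}

\renewcommand{\phi}{\varphi}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\cE}{\mathcal E}
\newcommand{\cM}{\mathcal M}
\newcommand{\bR}{\mathbb R}
\newcommand{\bT}{\mathbb T}
\newcommand{\bP}{\mathbb P}
\newcommand{\bF}{\mathbb F}
\newcommand{\dd}{\,{\rm d}}

\begin{document}

\title{Symmetrization in the Szeg\H{o} minimum problem.\\
Optimal bounds for measures with deep zeroes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
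Let $e_n(\rho)$ be the least $L^2(\rho)$-norm of a monic polynomial of degree $n$ on the unit circle. Borichev, Kononova and Sodin bounded $|\log e_n(\rho)|$, up to a constant factor, in terms of the distribution function of $\log(1/\rho')$. We find optimal forms of their bound. For every distribution function, the symmetric monotone density minimizes the geometric mean of $e_0,\dots,e_{n-1}$ up to a factor $1+o(1)$. For deep zeroes with a convex distribution function the same holds for $e_n$ itself, with an explicit formula for the minimum; without convexity it may fail. We also remove the regularity assumptions from their two-sided estimate for a single deep zero.
\end{abstract}

\section{Introduction}

For a finite positive measure $\rho$ on the unit circle $\bT$, let
\[
e_n(\rho)=\min\bigl\{\|P\|_{L^2(\rho)}\colon P \text{ monic},\ \deg P=n\bigr\},
\qquad D_n(\rho)=\prod_{k=0}^{n-1}e_k(\rho)^2 .
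\]
Thus $D_n$ is the $n\times n$ Toeplitz determinant of $\rho$, and $e_n$ is the one-step prediction error, from $n$ observations, of a stationary sequence with spectral measure $\rho$. By Szeg\H{o}'s theorem, $e_n(\rho)^2$ decreases to $\exp\int_\bT\log\rho'\dd m$, where $\rho'$ is the density of $\rho$ with respect to normalized arc length $m$.

Borichev, Kononova and Sodin \cite{BKS} studied the rate of decay when this limit is zero. Let $H\ge0$ be non-integrable, $\la_H(a)=m\{H>a\}$ and $H_A=\min(H,A)$. They proved \cite[Theorem~2]{BKS} that ${\rm d}\rho\ge e^{-H}\dd m$ implies
\begin{equation}\label{BKS}
|\log e_n(\rho)|\lesssim\int_\bT H_A\dd m,\qquad\text{where } n\la_H(A)=A .
\end{equation}
They also reversed this inequality for ${\rm d}\rho=e^{-H}\dd m$ when $H$ is even, monotone on a half-circle, and satisfies one of two regularity conditions \cite[Theorem~14]{BKS}. Gubkin \cite{Gubkin} has recently obtained analogues on the real line, with similar hypotheses and the same precision. Asymptotics of $e_n$ itself are known for Pollaczek weights and their perturbations \cite{Ros,BGT}, and for sufficiently smooth exponential weights in the parallel theory on an interval \cite{LL}.

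The unspecified constant in \eqref{BKS} sits in the exponent of the resulting bound for $e_n$. Here we look for the best bound that the same information allows. Put
\[
\cM_H=\bigl\{\rho\colon\ m\{\rho'<e^{-a}\}\le\la_H(a)\ \text{ for all }a\ge0\bigr\}.
\]

\begin{question}
How small can $e_n(\rho)$ be for $\rho\in\cM_H$, and which measure is extremal?
\end{question}

The natural candidate gathers all small values of the density around one point. Let $H^*$ be the decreasing rearrangement of $H$ on $(0,1)$, let $H^\sharp(e^{i\theta})=H^*(|\theta|/\pi)$ for $|\theta|<\pi$, and let ${\rm d}\rho_H=e^{-H^\sharp}\dd m$. Our main result, Theorem~\ref{thm:det}, says that for \emph{every} $H\ge0$ which is not a.e.\ infinite,
\[
\inf_{\rho\in\cM_H}\bigl(e_0(\rho)\cdots e_{n-1}(\rho)\bigr)^{1/n}
\sim\bigl(e_0(\rho_H)\cdots e_{n-1}(\rho_H)\bigr)^{1/n},\qquad n\to\infty .
\]
For individual $n$, Theorem~\ref{thm:LB} gives an explicit bound $e_n(\rho)^2\ge L_n(H)$ on $\cM_H$. If $H$ is finite a.e.\ and non-integrable, and $\la_H$ is convex near infinity, then by Theorem~\ref{thm:convex}
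\[
\inf_{\rho\in\cM_H}e_n(\rho)^2\sim e_n(\rho_H)^2\sim L_n(H),
\]
however deep the zero is. For example, if $\rho'$ is equimeasurable with $\exp(-2/\sin^2\frac\theta2)$, then $e_n(\rho)^2\ge(1+o(1))\exp(-3n^{1/3})$, with asymptotic equality for this density itself.

Without convexity, $\rho_H$ may be far from extremal for infinitely many $n$ (Theorem~\ref{thm:ex}), so the averaging in the main result is necessary. In that generality we determine the infimum for an individual $n$ only up to a constant factor in the logarithm: $\rho_H$ reverses \eqref{BKS} with no regularity assumptions (Corollary~\ref{cor:order}).

Arcs are known to be extremal \emph{sets} in several problems on polynomials, such as the Remez inequality \cite{TY} and the concentration problem \cite{AS}. To treat \emph{weights}, we symmetrize logarithmic potentials rather than polynomials. The result need not be the potential of a positive measure, but its energy does not increase, and this turns out to be enough.

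We write $X\lesssim Y$ if $X\le CY$ with a numerical constant $C$, $X\simeq Y$ if $X\lesssim Y\lesssim X$, and $X\sim Y$ if $X/Y\to1$.

\section{Preliminaries}

From now on, $H\colon\bT\to[0,+\infty]$ is a Borel function that is finite on a set of positive measure. We abbreviate $\int_\bT f\dd m$ to $\int f$, and denote by $\bP_q$, $0<q<1$, the Poisson kernel. The entropy of an absolutely continuous probability measure $\nu$ is $S(\nu)=\int\log\nu'\dd\nu$. By Jensen's inequality,
\begin{equation}\label{Jensen}
\log\int e^f\ge\int f\dd\nu-S(\nu).
\end{equation}

\subsection{}
We define $f^*$ and $f^\sharp$ for every real $f$ as above. The map $f\mapsto f^\sharp$ preserves order and is a contraction in $L^2$. By the Hardy--Littlewood inequalities, $\int fg\le\int f^\sharp g^\sharp$, with equality if $g$ is a non-decreasing function of $f$, and
\begin{equation}\label{HL}
\int e^{f-g}\ge\int e^{f^\sharp-g^\sharp}.
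\end{equation}
The Riesz inequality on the circle \cite{BT} states that
\begin{equation}\label{Riesz}
\int(f*k)\,g\le\int(f^\sharp*k)\,g^\sharp\qquad\text{for }f,g\in L^2,\ k=k^\sharp\in L^\infty .
\end{equation}
Note that for $\rho\in\cM_H$ the function $G=\log^+(1/\rho')$ satisfies ${\rm d}\rho\ge e^{-G}\dd m$ and $G^\sharp\le H^\sharp$.

\subsection{}
Let $\Lambda$ be the Fourier multiplier $|k|$, let $\cE(f,g)=\sum|k|\widehat f(k)\overline{\widehat g(k)}$, and let
\[
\cE(f)=\cE(f,f)=\iint\frac{|f(s)-f(t)|^2}{|s-t|^2}\dd m(s)\dd m(t)
\]
be the energy of $f$. For real $f$ of finite energy,
\begin{equation}\label{PS}
\cE(f^\sharp)\le\cE(f),\quad\text{with equality only if $f$ is a rotation of $f^\sharp$.}
\end{equation}
Indeed, the kernel $(2-2\cos\theta)^{-1}-\frac18\cos\theta$ decreases on $(0,\pi]$. Applying \eqref{Riesz} to its truncations, we get $\cE(f)-\cE(f^\sharp)\ge\frac14\bigl(\widehat{f^\sharp}(1)^2-|\widehat f(1)|^2\bigr)$. Since $\cos\theta$ is strictly monotone on $[0,\pi]$, the right side is positive unless $f$ is a rotation of $f^\sharp$.

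We also need the inequality
\begin{equation}\label{SS}
\log D_n(e^{-f}m)\le\tfrac12\cE(f)-n\int f .
\end{equation}
It holds because $\log D_n(e^{-f}m)+n\int f$ does not decrease in $n$, and tends to $\frac12\cE(f)$ by the strong Szeg\H{o} theorem in Ibragimov's form \cite[Chapter~6]{Simon}.

\subsection{}
For a positive measure $\mu$ on $\bT$, put $U^\mu(t)=\int\log|t-s|^2\dd\mu(s)$. Its Fourier coefficients are $-\widehat\mu(k)/|k|$ for $k\ne0$, and $\int U^\mu=0$. Hence $\Lambda U^\mu=\mu(\bT)m-\mu$, and weak convergence of measures implies $L^2$-convergence of their potentials. If $\mu$ is absolutely continuous, $f$ is bounded, and $f$ and $U^\mu$ have finite energy, then
\begin{equation}\label{pair}
\int f\dd\mu=\mu(\bT)\int f-\cE(f,U^\mu).
\end{equation}

A function $u$ satisfies $\Lambda u\le n$ in the sense of distributions if and only if $u=\int u+U^\mu$ a.e., with $\mu(\bT)=n$. As $q|t-s|^2\le|qt-s|^2$, this representative of $u$ satisfies
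\begin{equation}\label{sub}
u\le u*\bP_q+n\log(1/q)\qquad\text{everywhere on }\bT,\quad 0<q<1 .
\end{equation}
Conversely, \eqref{sub} gives $\Lambda u\le n$ as $q\to1$. If $P$ is monic of degree $n$, then $u=\log|P|^2$ satisfies $\Lambda u\le n$ and $\int u\ge0$.

\subsection{}
We use the coordinate $x=\cos(\theta/2)\in[-1,1]$ of the point $e^{i\theta}$, $0\le\theta\le2\pi$. If $\mu$ is even, then $U^\mu(x)=2\int\log(2|x-y|)\dd\mu(y)$. The arc $\Gamma_r=\{|x|\le r\}$, $0<r\le1$, has the equilibrium measure
\[
{\rm d}\om_r=\frac{{\rm d}x}{\pi\sqrt{r^2-x^2}}=\sqrt{\frac{1-x^2}{r^2-x^2}}\dd m .
\]
It is the only minimizer of $\cE(U^\nu)$ among probability measures $\nu$ on $\Gamma_r$. Its potential equals $2\log r$ on $\Gamma_r$ and $2\log(|x|+\sqrt{x^2-r^2})$ elsewhere. Consequently,
\[
\cE(U^{\om_r})=-2\log r,\qquad S(\om_r)=\log\frac{1+\sqrt{1-r^2}}r .
\]
As $r\to1$, we have $U^{\om_r}\to0$ uniformly and $\om_r\to\om_1=m$ in total variation.

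\subsection{}\label{obstacle}
For a function $V\ge0$ which is not a.e.\ infinite and a real $n>0$, consider the obstacle problem
\[
J_n(V)=\max\Bigl\{\int v-\frac1{2n}\cE(v)\colon\ v\le V\text{ a.e.}\Bigr\}.
\]
Since $V$ is bounded on a set of positive measure, $\int v\le C(V)(1+\cE(v)^{1/2})$ for admissible $v$. So the maximum is attained, and by concavity the maximizer $u$ is unique. Uniqueness gives $u\ge\operatorname{ess\,inf}V$ and, by \eqref{PS}, $u=u^\sharp$ whenever $V=V^\sharp$. Subtracting small non-negative test functions from $u$, we see that $\Lambda u\le n$. In particular, $u$ is bounded.

\section{The lower bound for $e_n$ via symmetrization}

Put
\[
M_H(r)=\int H^\sharp\dd\om_r
=\frac2\pi\int_0^\infty\arccos\min\Bigl\{1,\frac{\cos(\frac\pi2\la_H(a))}{r}\Bigr\}\dd a .
\]

\begin{theorem}\label{thm:LB}
For every $H$, every $\rho\in\cM_H$ and every $n\ge0$,
\[
e_n(\rho)^2\ge L_n(H):=\sup_{0<r\le1}\ \frac{r^{2n+1}}{1+\sqrt{1-r^2}}\;e^{-M_H(r)} .
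\]
\end{theorem}

\begin{corollary}\label{cor:LB}
Let $H$ be finite a.e.\ and non-integrable, and let $A=A(n)=\min\{a\colon n\la_H(a)\le a\}$. Then
\[
\log\frac1{L_n(H)}\le\Bigl(1+\frac{\pi^2}4+o(1)\Bigr)\int H_A .
\]
\end{corollary}

Thus Theorem~\ref{thm:LB} contains \eqref{BKS}. To obtain the corollary, take $r=\cos(\frac\pi2\la_H(A))$, which tends to $1$. Then $M_H(r)\le\int_0^A\la_H(a)\dd a=\int H_A$, while $-2n\log r\sim\frac{\pi^2}4n\la_H(A)^2$ and $n\la_H(A)^2\le A\la_H(A)\le\int H_A$.

For $\rho=\rho_H$ the theorem is Alpan's inequality \cite{Alpan} on the arc $\Gamma_r$, and the optimization in $r$ is that of Mhaskar and Saff \cite[Chapter~IV]{ST}. The point is that the bound survives every rearrangement. The way we use \eqref{Riesz} is modelled on the work of Ferone and Volzone \cite{FV} on fractional elliptic equations.

\subsection{Proof of Theorem~\ref{thm:LB}}
Let $P$ be monic of degree $n$, and let $u=\log|P|^2$. We claim that
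\begin{equation}\label{key}
\int u^\sharp\dd\om_r\ge\int u+2n\log r .
\end{equation}
This is clear if $u$ is constant. Otherwise the level sets of $u$ are finite, so $\la_u\circ u$ is uniformly distributed on $[0,1]$. Let $g=U^{\om_r}-2\log r$. Then $g=g^\sharp\ge0$, $\int g=-2\log r$, and $\Lambda g=1-\om_r'\in L^{3/2}$. The function $g_u=g^*\circ\la_u\circ u$ is equimeasurable with $g$ and is a non-decreasing function of $u$, so $\int ug_u=\int u^\sharp g$. By \eqref{Riesz} and \eqref{sub},
\[
\int u^\sharp\,(g-g*\bP_q)\le\int g_u\,(u-u*\bP_q)\le n\log\frac1q\,\int g .
\]
Divide by $1-q$ and let $q\to1$. Since $(g-g*\bP_q)/(1-q)\to\Lambda g$ in $L^{3/2}$ and $u^\sharp\in L^3$, we arrive at \eqref{key}.

Now \eqref{HL}, \eqref{Jensen} and \eqref{key} give
\[
\log\int|P|^2\dd\rho\ge\log\int e^{u^\sharp-H^\sharp}\ge2n\log r-M_H(r)-S(\om_r),
\]
as required. \hfill$\Box$

\section{The optimal lower bound via Toeplitz determinants}

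\begin{theorem}\label{thm:det}
For every $H$, as $n\to\infty$,
\[
\inf_{\rho\in\cM_H}D_n(\rho)^{1/n}\ \sim\ D_n(\rho_H)^{1/n}\ \sim\ \exp\bigl(-J_n(H^\sharp)\bigr).
\]
In particular, $\limsup_{n\to\infty}e_n(\rho)/e_n(\rho_H)\ge1$ for every $\rho\in\cM_H$.
\end{theorem}

We first bound $D_n$ from below by a quantity that behaves well under symmetrization. This costs an entropy term, which we then compute for the symmetric problem.

\subsection{A change of variables in Heine's formula}
Changing variables in Heine's integral is an idea of Johansson \cite{Joh}. A related entropy bound for Hankel determinants appears in \cite{AZ}.

\begin{lemma}\label{lem:Heine}
Let $G$ be bounded, and let ${\rm d}\nu=\nu'\dd m$ be a probability measure with $\log\nu'$ bounded. Then
\[
\frac1n\log D_n(e^{-G}m)\ge-\frac n2\cE(U^\nu)-\int(G+\log\nu')\dd\nu+S_n(\nu),
\]
where $S_n(\nu)\ge0$ does not depend on $G$. If such measures $\nu_n$ converge weakly to a rotation of $\om_r$ along some sequence $n\to\infty$, then $\liminf S_n(\nu_n)\ge S(\om_r)$ along that sequence.
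\end{lemma}

\begin{proof}
Let $\tau$ be the inverse of $\theta\mapsto\int_0^\theta\nu'(e^{i\phi})\dd\phi$. Then $\tau(\theta)-\theta$ is $2\pi$-periodic, and $T(e^{i\theta})=e^{i\tau(\theta)}$ is a bi-Lipschitz map carrying $m$ to $\nu$. Put $\ell(s,t)=\log\bigl(|Ts-Tt|/|s-t|\bigr)$. Heine's formula $D_n(\rho)=\frac1{n!}\int\prod_{j\ne k}|t_j-t_k|\dd\rho^{\otimes n}$ becomes
\[
D_n(e^{-G}m)=\mathbb E\exp\Bigl(\sum_{j\ne k}\ell(t_j,t_k)-\sum_j(G+\log\nu')(Tt_j)\Bigr),
\]
where $(t_j)$ has the law $\frac1{n!}\prod_{j\ne k}|t_j-t_k|\dd m^{\otimes n}$ of the circular unitary ensemble. Its one- and two-point intensities are $n$ and $n^2-n\bF_n(s\bar t)$, where $\bF_n(t)=\frac1n|1+t+\dots+t^{n-1}|^2$ is the Fej\'er kernel. Since $\iint\ell=-\frac12\cE(U^\nu)$, Jensen's inequality gives the asserted bound with
\[
S_n(\nu)=\int\eta\,\bF_n,\qquad\eta(e^{i\phi})=-\int\ell(e^{i\phi}t,t)\dd m(t).
\]
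The mean of $\tau(\theta+\phi)-\tau(\theta)$ over a period is $\phi$, and $\log\sin(y/2)$ is concave on $(0,2\pi)$. Hence $\eta\ge0$.

For the last assertion we may assume that $\nu_n\to\om_r$, because $S_n$ is rotation invariant. Let $\tau_n,\eta_n$ correspond to $\nu_n$. On $(0,2\pi)$ the functions $\tau_n$ converge to the analogous function $\tau_\infty$ for $\om_r$, and $1/\tau_\infty'=\om_r'(e^{i\tau_\infty})\ge1$. So, as $n\to\infty$ and $\phi\to0$, the probability densities $y_{n,\phi}=(\tau_n(\cdot+\phi)-\tau_n)/\phi$ converge weakly on $\bT$ to $\tau_\infty'\dd m$ plus a point mass at $t=1$.

For $0<\eps<1$, the function $\chi=\min(1/\tau_\infty',\ \eps+|t-1|/\eps)$ is positive and continuous on $\bT$. A chord is shorter than its arc, and $-\log y\ge1+\log\chi-\chi y$. Therefore
\[
\eta_n(e^{i\phi})\ge\log\frac{|e^{i\phi}-1|}{|\phi|}+1+\int\log\chi-\int\chi\,y_{n,\phi}
\ge\int\log\chi-\eps-o(1).
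\]
Since $\eta_n\ge0$ and $\bF_n$ concentrates at $\phi=0$, we get $\liminf S_n(\nu_n)\ge\int\log\chi-\eps$. By dominated convergence, the right side tends to $S(\om_r)$ as $\eps\to0$.
\end{proof}

\subsection{The symmetric obstacle problem}

\begin{lemma}\label{lem:entropy}
Let $V=V^\sharp\ge0$ be finite and constant near $-1$, and let $r=\cos(\frac\pi2m\{V=\infty\})$. Write the maximizer for $J_n(V)$ as $u_n=\int u_n+nU^{\nu_n}$, where $\nu_n$ is a probability measure. Then $\nu_n$ is absolutely continuous, $u_n=V$ holds $\nu_n$-a.e., and
\[
\limsup_{n\to\infty}\cE(U^{\nu_n})\le\cE(U^{\om_r}),\qquad\nu_n\to\om_r\text{ weakly},\qquad S(\nu_n)\to S(\om_r).
\]
\end{lemma}

\begin{proof}
Let $V$ be constant for $|\theta-\pi|\le\delta$. By Section~\ref{obstacle}, $u_n=u_n^\sharp$, and $u_n$ is constant on the same arc. The function $\Phi_n(z)=\int\frac{t+z}{t-z}\dd\nu_n(t)$ satisfies
\[
\Phi_n(0)=1,\qquad\Re\Phi_n>0,\qquad n\Im\Phi_n(qe^{i\theta})=\partial_\theta(u_n*\bP_q).
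\]
So the boundary function $\arg\Phi_n$ is odd, lies in $[-\frac\pi2,0]$ on $(0,\pi)$, and vanishes on $(\pi-\delta,\pi)$.

Let $\alpha$ be the odd function which equals $-\frac\pi4$ on $(0,\pi-\delta]$ and goes linearly to $0$ on $[\pi-\delta,\pi]$. Let $\Psi$ be the outer function with $\Psi(0)=1$ and $\arg\Psi=\alpha$. It is bounded, because $\alpha-\arg\sqrt{1-t}$ is Lipschitz on $\bT$. Since $|\arg(\Phi_n/\Psi)|\le\frac\pi4$, the mean value property of $\Re(\Phi_n/\Psi)^{3/2}$ gives $\|\Phi_n/\Psi\|_{3/2}^{3/2}\le1/\cos\frac{3\pi}8$ in the Hardy space. Hence the $\nu_n$ are absolutely continuous, and their densities $\Re\Phi_n$ are bounded in $L^{3/2}$.

The function $V$ is a.e.\ an increasing limit of Lipschitz functions $V_j$. Varying $u_n$ in the admissible direction $V_j-u_n$ and using \eqref{pair}, we get $\int(V_j-u_n)\dd\nu_n\le0$. Thus $u_n=V$ holds $\nu_n$-a.e., and $\nu_n$ is supported on $\Gamma_r$.

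For $s<r$ the function $V$ is bounded on $\Gamma_s$. By \eqref{pair} and $0\le u_n\le V$,
\[
\cE(U^{\nu_n})-\cE(U^{\nu_n},U^{\om_s})=\frac1n\int u_n\dd(\om_s-\nu_n)\le\frac1n\int V\dd\om_s\to0 .
\]
The Cauchy--Schwarz inequality yields $\limsup\cE(U^{\nu_n})\le-2\log s$. Letting $s\to r$ gives the energy bound, and the extremal property of $\om_r$ then gives $\nu_n\to\om_r$.

Let $\Phi$ correspond to $\om_r$. The bounded functions $\arg\Phi_n$ converge weakly in $L^2$ to $\arg\Phi$. On $(0,\pi)$ the limit takes only the extreme values: it is $0$ on $\Gamma_r$ and $-\frac\pi2$ off $\Gamma_r$. So the convergence is strong. Passing to conjugate functions, we get $\log\Phi_n\to\log\Phi$ in $L^2$, whence $\nu_n'\to\om_r'$ in measure. Together with the $L^{3/2}$-bound, this gives $S(\nu_n)\to S(\om_r)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:det}}
We have $\rho_H\in\cM_H$. Applying \eqref{SS} to the maximizer for $J_n(H^\sharp)$, we get $\frac1n\log D_n(\rho_H)\le-J_n(H^\sharp)$.

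For the opposite bound, fix $\eps>0$ and let $V=\max(H^\sharp,\operatorname{ess\,inf}H+\eps)$. Lemma~\ref{lem:entropy} applies to $V$, and $J_n(V)\le J_n(H^\sharp)+\eps$. It suffices to show that for large $n$,
\[
\tfrac1n\log D_n(\rho)\ge-J_n(V)-\eps\qquad\text{for all }\rho\in\cM_H .
\]
Suppose not. Truncating $\log^+(1/\rho')$ at a high level, we find for infinitely many $n$ a bounded $G_n\ge0$ with $G_n^\sharp\le V$ and
\begin{equation}\label{contra}
\tfrac1n\log D_n(e^{-G_n}m)<-J_n(V)-\eps .
\end{equation}

On the closed convex set $\{v\in C(\bT)\colon\int v=0,\ v\le n\log4\}$ consider the map $v\mapsto nU^\sigma$, where ${\rm d}\sigma=e^{v-G_n}\dd m/\int e^{v-G_n}$. Since $\sigma'\le4^ne^{\|G_n\|_\infty}$, this is a continuous self-map with precompact image. By Schauder's theorem it has a fixed point $v_n=nU^{\sigma_n}$. As $\int v_n\dd\sigma_n=-\frac1n\cE(v_n)$, Lemma~\ref{lem:Heine} with $\nu=\sigma_n$ reads
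\[
\frac1n\log D_n(e^{-G_n}m)\ge\frac1{2n}\cE(v_n)+\log\int e^{v_n-G_n}+S_n(\sigma_n).
\]
Take $u_n$, $\nu_n$ and $r$ from Lemma~\ref{lem:entropy}. By \eqref{HL}, \eqref{Jensen} and \eqref{pair},
\begin{align*}
\log\int e^{v_n-G_n}\ge\log\int e^{v_n^\sharp-V}
&\ge\int(v_n^\sharp-u_n)\dd\nu_n-S(\nu_n)\\
&=-\int u_n-\frac1n\cE(v_n^\sharp-u_n,u_n)-S(\nu_n).
\end{align*}
Combining these two estimates with \eqref{contra} and completing the square, we obtain
\begin{equation}\label{main}
\frac{\cE(v_n)-\cE(v_n^\sharp)}{2n}+\frac{\cE(v_n^\sharp-u_n)}{2n}+S_n(\sigma_n)<S(\nu_n)-\eps .
\end{equation}
All three terms on the left are non-negative. If $H$ is finite a.e., then $r=1$ and $S(\nu_n)\to0$, which is already a contradiction.

In general, \eqref{main} shows that both numerators are $O(n)$. By Lemma~\ref{lem:entropy}, it follows that $v_n^\sharp/n\to U^{\om_r}$ in $L^2$ and $\limsup\cE(v_n/n)\le\cE(U^{\om_r})$. Pass to a subsequence with $\sigma_n\to\sigma$ weakly. Then $v_n/n\to U^\sigma$ in $L^2$, so $(U^\sigma)^\sharp=U^{\om_r}$ and $\cE(U^\sigma)\le\cE(U^{\om_r})$. By \eqref{PS}, $\sigma$ is a rotation of $\om_r$. Now Lemma~\ref{lem:Heine} gives $\liminf S_n(\sigma_n)\ge S(\om_r)=\lim S(\nu_n)$, contradicting \eqref{main}. \hfill$\Box$

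\section{The upper bounds for $e_n$ via discretization of potentials}

Our first upper bound shows that Theorem~\ref{thm:LB} is asymptotically exact for convex profiles. It supplies the more precise estimate anticipated in the closing remark of \cite{BKS}, with no restriction on smoothness or growth.

\begin{theorem}\label{thm:convex}
Let $H^*$ be finite, convex and non-integrable on $(0,1)$. Then $e_n(\rho_H)^2\lesssim L_n(H)$ for all $n\ge1$, and
\[
\inf_{\rho\in\cM_H}e_n(\rho)^2\sim e_n(\rho_H)^2\sim L_n(H),\qquad n\to\infty .
\]
The asymptotic relation persists if $H^*$ differs from such a decreasing convex function by a bounded one.
\end{theorem}

The second bound is cruder, but needs no regularity. Let $\la_{H,n}(a)$ be the measure of the union of all open arcs $I\subset\{H>a\}$ with $m(I)\ge a/n$.

\begin{theorem}\label{thm:order}
There is a numerical constant $c>0$ such that, for all $H$, $\rho$ and $n\ge1$,
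\[
e_n(\rho)^2\lesssim\exp\Bigl(-c\int_0^\infty\la_{H,n}(a)\dd a\Bigr)\int_\bT e^H\dd\rho .
\]
\end{theorem}

\begin{corollary}\label{cor:order}
For $H$ and $A$ as in Corollary~\ref{cor:LB}, and all large $n$,
\[
|\log e_n(\rho_H)|\simeq|\log L_n(H)|\simeq\int H_A .
\]
\end{corollary}

Indeed, $\la_{H^\sharp,n}(a)=\la_H(a)$ for $a<A$, and it remains to use Theorem~\ref{thm:LB} and Corollary~\ref{cor:LB}. This is \cite[Theorem~14]{BKS} without its conditions (i) and (ii).

Up to an additive constant in $\log e_n$, Theorem~\ref{thm:order} also contains Theorems~4 and~9 of \cite{BKS}. For the latter this is immediate. For the former, if $\phi^{-1}\circ H$ is $1$-Lipschitz, $\phi(\theta/2)\le K\phi(\theta)$ and $n\phi^{-1}(A)=A$, then $\la_{H,n}(a/K)\ge\la_H(a)$ for $a\le A$.

\subsection{Discretization}
Following Totik \cite{Totik}, we replace each unit of mass by its centre of gravity. Let $\mu$ be a measure of integer mass $n$ with an a.e.\ positive density on a compact interval $\Delta\subset\bR$. Split $\Delta$ into consecutive intervals $I_1,\dots,I_n$ of mass $1$, and put $\xi_j=\int_{I_j}y\dd\mu(y)$.

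\begin{lemma}\label{lem:disc}
Let $\mu$ be doubling, that is, $\mu(3I)\le K\mu(I)$ for all intervals $I\subset\Delta$. Then
\[
\sum_j\log|x-\xi_j|\le\int\log|x-y|\dd\mu(y)+C(K),\qquad x\in\bR .
\]
\end{lemma}

\begin{proof}
Constants here depend on $K$. It is a standard consequence of doubling that, for some $\gamma>0$ and all intervals $I'\subset I\subset\Delta$,
\begin{equation}\label{doub}
\frac{\mu(I')}{\mu(I)}\le C\Bigl(\frac{|I'|}{|I|}\Bigr)^\gamma,\qquad
\frac{|I'|}{|I|}\le C\Bigl(\frac{\mu(I')}{\mu(I)}\Bigr)^\gamma .
\end{equation}
Let $d_j=\int_{I_j}\log\frac{|x-\xi_j|}{|x-y|}\dd\mu(y)$. In Taylor's formula at $\xi_j$ the linear term integrates to zero, so $d_j\le|I_j|^2/\operatorname{dist}(x,I_j)^2$. If $\operatorname{dist}(x,I_j)\le|I_j|$, then $d_j\le\int_{I_j}\log\frac{2|I_j|}{|x-y|}\dd\mu\le C$ by \eqref{doub}. Hence $d_j\le C$ always.

Let $I_i$ be nearest to $x$. For $l\ge0$, let $B$ be the union of the $I_j$ with $0<j-i\le2^{l+1}$. If $2^l<j-i\le2^{l+1}$, then \eqref{doub} gives
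\[
\operatorname{dist}(x,I_j)\ge|I_{i+1}\cup\dots\cup I_{i+2^l}|\ge c|B|,\qquad|I_j|\le C2^{-l\gamma}|B| .
\]
So these $d_j$ add up to at most $C2^{-l\gamma}$. Sum over $l$, and treat $j<i$ in the same way.
\end{proof}

Now let $\mu$ be an even measure on $\Gamma_r$, discretized in the coordinate $x$. The $\xi_j$ form an even configuration on $\bT$. Let $p_\mu$ be the monic polynomial with these zeroes, and put
\[
E_\mu=\log|p_\mu|^2-U^\mu,\qquad N_\mu(\theta)=\mu\{e^{i\phi}\colon0\le\phi\le\theta\}.
\]
By Lemma~\ref{lem:disc}, $E_\mu\le C(K)$ if $\mu$ is doubling.

\begin{lemma}\label{lem:phase}
We have $\|E_\mu\|_2\le2\pi$. If $\mu=\mu_n$ and $\mu_n/n\to m$ in total variation, then $E_\mu-\log|1+e^{2\pi iN_\mu}|^2\to0$ in measure.
\end{lemma}

\begin{proof}
Write $N=N_\mu$. Let $f(\theta)$ be the number of zeroes of $p_\mu$ in $[0,\theta]$ minus $N(\theta)$. Then $|f|\le1$, and comparison of Fourier coefficients shows that $E_\mu=2\pi\widetilde f$, where $\widetilde f$ is the conjugate function. This proves the first claim.

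Consider the series, convergent in $L^2(0,1)$,
\begin{gather*}
s(y)=\lfloor y+\tfrac12\rfloor-y=\sum_{l\ge1}\frac{(-1)^l}{\pi l}\sin2\pi ly,\\
c(y)=\log|1+e^{2\pi iy}|^2=-2\sum_{l\ge1}\frac{(-1)^l}l\cos2\pi ly,
\end{gather*}
and their partial sums $s_L$, $c_L$. We have $f=s(N)$, except between $\xi_j$ and the $\mu$-median of $I_j$. Both points lie within $\eps_j|I_j|$ of the midpoint of $I_j$, where $\eps_j=\int_{I_j}\bigl|\frac{{\rm d}\mu}{{\rm d}x}-|I_j|^{-1}\bigr|\dd x\le2$. The densities $\frac1n\frac{{\rm d}\mu}{{\rm d}x}$ converge in $L^1$ and $\max|I_j|\to0$, so $\frac1n\sum\eps_j\to0$. Hence
\[
\sum\eps_j|I_j|\le\pi\sum\eps_jm(I_j)=\frac\pi n\sum\eps_j+o(1)\to0,
\]
and $\|f-s(N)\|_2\to0$.

Fix $l\ge1$. The function $b=e^{2\pi ilN-iln\theta}$ is unimodular on $\bT$ and has total variation $o(n)$. Therefore
\[
\sum_{|k|\ge n}|\widehat b(k)|^2\lesssim\sup_{|\phi|\le\pi/n}\|b(\cdot+\phi)-b\|_2^2\to0 .
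\]
So the part of $e^{2\pi ilN}$ with non-positive frequencies tends to zero in $L^2$, and thus $\|2\pi\widetilde{s_L(N)}-c_L(N)\|_2\to0$.

Finally, $N$ modulo $1$ is uniformly distributed under $\mu/n$, so its law under $m$ tends to the uniform one in total variation. It follows that $\limsup\|E_\mu-c_L(N)\|_2\le2\pi\|s-s_L\|_2$, and that $\limsup m\{|c(N)-c_L(N)|>\delta\}\le\delta^{-2}\|c-c_L\|_2^2$ for $\delta>0$. Let $L\to\infty$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:convex}}
We have $H^\sharp(x)=H^*(\frac2\pi\arccos|x|)$, and $\arccos$ is concave on $[0,1]$. Hence $H^\sharp=Q+\beta$, where $Q$ is even and convex in $x$, $\int Q=\infty$, and $\beta$ is bounded. If $H^*$ is convex, we take $\beta=0$. Write
\[
Q(x)=Q(0)+\int_{[0,1)}(|x|-y)_+\dd\kappa(y),\qquad\kappa\ge0 .
\]

\paragraph{The equilibrium measure.}
For $0\le y<r$, put $b=\sqrt{r^2-y^2}$ and
\[
C_y(z)=\frac1{2\pi i}\log\frac{\sqrt{r^2-z^2}+b}{\sqrt{r^2-z^2}-b},\qquad
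k_y(z)=\frac1{2\pi^2}\log\Bigl|\frac{\sqrt{r^2-z^2}+b}{\sqrt{r^2-z^2}-b}\Bigr|,
\]
with principal branches. In the upper half-plane $C_y$ belongs to the Hardy class $H^2$, $\Im C_y=-\pi k_y$, and $C_y(z)\sim b/(\pi z)$ at infinity. So $C_y$ is the Cauchy transform of the measure $k_y(x)\dd x$ on $[-r,r]$, whose mass is $b/\pi$. The derivative of the potential of this measure is $2\Re C_y(x)$. It equals $0$ on $(0,y)$, $1$ on $(y,r)$, and $\frac2\pi\arctan(b/\sqrt{x^2-r^2})$ for $x>r$.

Let ${\rm d}\mu=\bigl(\int_{[0,r)}k_y(x)\dd\kappa(y)\bigr)\dd x$. Its mass
\[
\frac1\pi\int_{[0,r)}\sqrt{r^2-y^2}\dd\kappa(y)=\frac r2\,\frac{\rm d}{{\rm d}r}\int Q\dd\om_r
\]
is continuous and non-decreasing in $r\in(0,1)$, and tends to $0$ as $r\to0$. It is unbounded, because $\int Q\dd\om_r\to\infty$ as $r\to1$. Choose $r=r_n$ so that the mass is $n$; then $r_n\to1$.

By the above, $(Q-U^\mu)'$ vanishes a.e.\ on $(0,r)$, is non-negative for $x>r$, and is at least $\frac23\kappa([0,r))\ge2/r$ for $x\ge2r$. Thus
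\begin{equation}\label{equil}
U^\mu-Q\le\gamma_n-\frac2r(|x|-2r)_+,\qquad\gamma_n=2n\log r-\int Q\dd\om_r .
\end{equation}
Here $\gamma_n$ is the constant value of $U^\mu-Q$ on $\Gamma_r$, found by integrating against $\om_r$.

The measure $\mu$ is doubling with a numerical constant. To see this, note that $k_y$ is positive and superharmonic in the plane slit along $\bR\setminus(-r,r)$, and is the Poisson integral of $k_y(x)\dd x$ in the upper half-plane. Let $I=[x_0-\delta,x_0+\delta]\subset[-r,r]$ and $|x-x_0|<\delta/2$. The mean value inequality in the disc $|z-x|<\delta/2$ and Harnack's inequality give
\[
k_y(x)\gtrsim k_y(x_0+i\delta)\gtrsim\frac1\delta\int_{3I}k_y(x')\dd x' .
\]
Integrating in $x$ and $y$, we get $\mu(I)\gtrsim\mu(3I)$.

Also, $k_y(x)\ge b/(\pi^2\sqrt{r^2-x^2})$ for $|x|<y$. So ${\rm d}\mu/{\rm d}m\ge n-\kappa([0,|x|])$ on $\Gamma_r$, and therefore $\mu/n\to m$ in total variation.

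\paragraph{The uniform bound.}
Let $\beta=0$. By Lemma~\ref{lem:disc} and \eqref{equil},
\[
e_n(\rho_H)^2\le\int|p_\mu|^2e^{-Q}\lesssim\int e^{U^\mu-Q}\lesssim re^{\gamma_n}\le2L_n(H).
\]

\paragraph{The asymptotics.}
We remove the oscillation of $|p_\mu|^2$ by averaging. Fix $k$, let $\mu^j=\mu+j\om_r$ for $0\le j<k$, and put
\[
T=\frac1{2k}\sum_{j=0}^{k-1}|p_{\mu^j}|^2,\qquad
R=Te^{-U^\mu}=\frac1{2k}\sum_{j=0}^{k-1}\exp\bigl(E_{\mu^j}+jU^{\om_r}\bigr).
\]
Lemmas~\ref{lem:disc} and~\ref{lem:phase} apply to each $\mu^j$, with a numerical doubling constant, and $2\pi N_{\mu^j}=2\pi N_\mu+j\theta+o(1)$. Hence $R\lesssim1$ for large $n$, and
\[
R-1-\Re\Bigl(e^{2\pi iN_\mu}\,\frac1k\sum_{j=0}^{k-1}e^{ij\theta}\Bigr)\to0\quad\text{in measure}.
\]
So $\limsup\|R-1\|_2\le k^{-1/2}$. Next, $\log(2R)\ge\frac1k\sum E_{\mu^j}-o(1)$, whence $\|\log R\|_2\lesssim1$ for large $n$. Treating the sets $\{R\ge\frac12\}$ and $\{R<\frac12\}$ separately, we get $\int|\log R|\lesssim\|R-1\|_2$.

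Fix a monic polynomial $P$ of degree $d$. By the Fej\'er--Riesz theorem, $T|P|^2$ divided by its geometric mean is the squared modulus of a monic polynomial of degree $n+k+d$. This geometric mean is at least $\exp\int\log R$. So \eqref{equil} gives
\[
e_{n+k+d}(\rho_H)^2\le\exp\Bigl(\gamma_n-\int\log R\Bigr)\int R|P|^2e^{-\beta}.
\]
On the other hand, the choice $r=r_n$ gives $L_{n+k+d}(H)\ge(1+o(1))\exp(\gamma_n-\int\beta)$. Letting $n\to\infty$ and then $k\to\infty$, we obtain
\[
\limsup_{n\to\infty}\frac{e_n(\rho_H)^2}{L_n(H)}\le e^{\int\beta}\int|P|^2e^{-\beta}.
\]
By Szeg\H{o}'s theorem, the infimum of the right side over $P$ is $1$. Theorem~\ref{thm:LB} completes the proof. \hfill$\Box$

\subsection{Proof of Theorem~\ref{thm:order}}
Let $d$ be the arc distance normalized by $m$, and let $v(t)=\inf_s(H(s)+nd(s,t))$. Then $0\le v\le H$, and $v$ is $n$-Lipschitz. On the middle half of each component of the open set defining $\la_{H,n}(a)$ we have $v\ge a/4$. Hence $\int v\ge\frac18\int_0^\infty\la_{H,n}(a)\dd a$. Moreover,
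\[
\cE(v)\le2\iint\frac{\min(v(s),nd(s,t))^2}{|s-t|^2}\dd m(t)\dd m(s)\lesssim n\int v .
\]
Let $u$ be the maximizer for $J_{n/2}(v)$. Testing with a small multiple of $v$, we get $\int u\ge J_{n/2}(v)\gtrsim\int v$.

The function $u$ satisfies \eqref{sub} with $n/2$ in place of $n$; in particular, $u\le v$ everywhere. Put $w(t)=\sup_{s\in\bT}(u(st)-nd(s,1))$. Then $u\le w\le v$, and $w$ is $n$-Lipschitz. Inequality \eqref{sub} passes to suprema, so $\Lambda w\le n/2$.

Let ${\rm d}\mu=(n-\Lambda w)\dd m$, so that $U^\mu=w-\int w$. The density of $\mu$ is at least $n/2$. Its BMO-norm is $\lesssim n$, since $\Lambda w$ is conjugate to $w'$. So its averages over $I$ and $3I$ differ by $O(n)$, and $\mu$ is doubling with a numerical constant.

Discretize $\mu$ in the coordinate $\theta\in[0,2\pi]$, and let $P(z)=\prod(z-e^{i\xi_j})$. For $\theta,\phi\in[0,2\pi]$ we have
\[
\log|e^{i\theta}-e^{i\phi}|=\sum_{l=-1}^1\log|\theta+2\pi l-\phi|+\chi(\theta-\phi),\qquad\chi\in C^2[-2\pi,2\pi].
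\]
Lemma~\ref{lem:disc} handles the three logarithms, and the error coming from $\chi$ is $\lesssim\sum|I_j|^2\lesssim1$. Hence $|P|^2\lesssim e^{U^\mu}\le\exp(H-\int u)$ everywhere on $\bT$. Integrating against $\rho$ finishes the proof. \hfill$\Box$

\section{Examples}

\subsection{Sharp constants}
Here are sharp forms of \cite[Corollary~3]{BKS} and of the estimates that follow it there.

\begin{corollary}
Let $\la(a)=m\{\rho'<e^{-a}\}$ and $c>0$. As $n\to\infty$, the following hold.
\begin{itemize}
\item[{\rm(i)}] If $\la(a)\le c/a$ for $a>0$, then
$\displaystyle e_n(\rho)^2\ge(1+o(1))\Bigl(\frac c{2\pi^2en}\Bigr)^{c/2}$.
\item[{\rm(ii)}] If $p>1$ and $\la(a)\le(c/a)^{1/p}$ for $a>0$, then
\[
\log\frac1{e_n(\rho)^2}\le(1+o(1))\,\frac{\pi^2}4\,\frac{p+1}{p-1}
\Bigl(\frac{2c\,\Gamma(\frac{p+1}2)}{\pi^{3/2}\,\Gamma(\frac p2)}\Bigr)^{\frac2{p+1}}n^{\frac{p-1}{p+1}} .
\]
\item[{\rm(iii)}] If $p>0$ and $\la(a)\le(\log a)^{-1/p}$ for $a>1$, then
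\[
\log\frac1{e_n(\rho)^2}\le(1+o(1))\,\frac{\pi^2}4\,n(\log n)^{-2/p}.
\]
\end{itemize}
Asymptotic equality holds for $\rho_H$ with $H^*(s)=c/s$, $cs^{-p}$ and $\exp(s^{-p})$, respectively.
\end{corollary}

\begin{proof}
The three profiles are convex, so by Theorems~\ref{thm:LB} and~\ref{thm:convex} we only have to compute $L_n(H)$. Since $L_n(H)^{1/n}\to1$, only values $r\to1$ matter. Put $r=\cos(\pi\ell/2)=\sqrt{1-\eps^2}$.

In (i), $H^\sharp-\frac{c\pi}2(1-x^2)^{-1/2}$ is bounded and has mean $c\log\frac\pi4$. The complete elliptic integral $\frac\pi2\int(1-x^2)^{-1/2}\dd\om_r$ equals $\log\frac4\eps+o(1)$. Hence $M_H(r)=c\log\frac\pi\eps+o(1)$, and we maximize $(1-\eps^2)^n(\eps/\pi)^c$.

In (ii),
\[
M_H(r)\sim c\,\ell^{1-p}\int_1^\infty\frac{s^{1-p}\dd s}{\sqrt{s^2-1}}
=c\,\ell^{1-p}\,\frac{\sqrt\pi\,\Gamma(\frac{p-1}2)}{2\Gamma(\frac p2)},
\]
and we minimize $\frac{\pi^2}4n\ell^2+M_H(r)$.

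In (iii), $\log M_H(r)\sim\ell^{-p}$, so the optimal $\ell$ is asymptotic to $(\log n)^{-1/p}$, and the term $\frac{\pi^2}4n\ell^2$ gives the answer.
\end{proof}

For the example in the introduction, $H^\sharp=2/(1-x^2)$ and $M_H(r)=2/\eps$. So $L_n(H)\sim\max_\eps\exp(-n\eps^2-2/\eps)=\exp(-3n^{1/3})$.

\subsection{Measures for which symmetrization fails}
Finally, we show that the averaging in Theorem~\ref{thm:det} and the convexity in Theorem~\ref{thm:convex} cannot simply be dropped.

\begin{theorem}\label{thm:ex}
There is a non-integrable $H$, finite except at one point, with
\[
\liminf_{n\to\infty}\frac{e_n(e^{-H}m)}{e_n(\rho_H)}=0 .
\]
\end{theorem}

\begin{proof}
Given an arc, choose a smooth two-humped function $\psi\ge0$ supported in it, with $|\Lambda\psi|\le\frac12$. We require that $\psi$ attain its maximum on a subarc, and take some value $a>0$ at exactly three points: two where $\psi'\ne0$, and one non-degenerate local minimum.

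Lemma~\ref{lem:Heine} with $\nu'=1-\Lambda\psi$, and \eqref{SS}, give
\begin{align*}
\log D_n(e^{-n\psi}m)&\ge\tfrac12n^2\cE(\psi)-n^2\int\psi-n,\\
\log D_{2n}(e^{-n\psi}m)&\le\tfrac12n^2\cE(\psi)-2n^2\int\psi .
\end{align*}
Since $e_{2n}^{2n}\le D_{2n}/D_n$, we get
\begin{equation}\label{ex1}
\log e_{2n}(e^{-n\psi}m)^2\le1-n\int\psi .
\end{equation}

For small $s>0$, the difference $\la_\psi(a-s)-\la_\psi(a)$ has order $s$, while $\la_\psi(a)-\la_\psi(a+s)$ has order $\sqrt s$. So at $\theta=\pi\la_\psi(a)$ the continuous function $\psi^\sharp$ has zero left derivative and negative right derivative. At this corner $(\psi^\sharp-\psi^\sharp*\bP_q)/(1-q)\to+\infty$ as $q\to1$, and by \eqref{sub} the inequality $\Lambda\psi^\sharp\le2$ fails. Hence there is a smooth $g\ge0$ with
\[
|\Lambda g|\le\tfrac12,\qquad\gamma:=\int\psi^\sharp\Lambda g-2\int g>0 .
\]
Let ${\rm d}\nu=(1-\Lambda g)\dd m$. Every monic $P$ of degree $2n$ satisfies $\int\log|P|^2\dd\nu\ge-2n\int g$, so \eqref{Jensen} yields
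\begin{equation}\label{ex2}
\log e_{2n}(e^{-n\psi^\sharp}m)^2\ge\gamma n-1-n\int\psi .
\end{equation}

Now let $H=\sum n_j\psi_j$. Here the $\psi_j$ are functions as above, with constants $\gamma_j$, supported in shrinking arcs $I_j$, and $\psi_j$ is maximal on $I_{j+1}$. Then $H^\sharp=\sum n_j\psi_j^\sharp$. Having chosen $\psi_j$, take $n_j$ so large that
\[
n_j\int\psi_j\ge1,\qquad\gamma_jn_j\ge j+\sum_{i<j}n_i\max\psi_i .
\]
Then take $I_{j+1}$ so short that deleting an arc of this length reduces $e_{2n_j}(e^{-n_j\psi_j^\sharp}m)^2$ by at most a half. This is possible since polynomials of degree at most $2n_j$ form a finite-dimensional space. By \eqref{ex1} and \eqref{ex2}, $e_{2n_j}(e^{-H}m)^2\le2e^{2-j}e_{2n_j}(\rho_H)^2$.
\end{proof}

Nor can Theorem~\ref{thm:det} be turned into the exact inequality $D_n(\rho)\ge D_n(\rho_H)$. By Heine's formula, for bounded $\psi$,
\[
\frac1n\log D_n(e^{-\eps\psi}m)=-\eps\int\psi+\frac{\eps^2}2\Bigl(\int\psi^2-\int(\psi*\bF_n)\psi\Bigr)+O(\eps^3).
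\]
Take $n=3$ and $\psi=\psi^\sharp=\bP_{3/4}$. The function $\psi*\bF_3=1+\cos\theta+\frac38\cos2\theta$ is not monotone on $[0,\pi]$. Rearranging $\psi$ in the order of $\psi*\bF_3$ therefore strictly increases the convex form $\int(\psi*\bF_3)\psi$, and so decreases $D_3$ for small $\eps$.

\end{document}
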